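\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\Hor}{{\mathcal H}or}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\bP}{\overline P}
\newcommand{\bS}{\overline S}
\newcommand{\bU}{\overline U}
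\newcommand{\bp}{\overline{\mathfrak p}}
\newcommand{\bs}{\overline{\mathfrak s}}
\newcommand{\hp}{\widehat p}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[On the horospherical covering of cotangent bundles]
{On the horospherical covering of cotangent bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any irreducible normal variety $X$ with an action of a connected reductive group $G$,
V.S.~Zhgoon found a variety $\Hor$ of horospheres in $X$ and an equivariant symplectic rational
Galois covering $T^*\Hor\dashrightarrow T^*X$ whose group is the little Weyl group of $X$.
We deduce this theorem directly from the local structure theorem of F.~Knop. The main step is
to solve a triangular system of equations. We also give a short proof of Zhgoon's refined
local structure theorem.
\end{abstract}

\maketitle

Throughout, $X$ is an irreducible normal variety with an action of a connected reductive group
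$G$, and a \emph{horosphere} is an orbit in $X$ of some maximal unipotent subgroup of $G$.
For quasiaffine $X$, E.B.~Vinberg \cite{vin}, building on work of F.~Knop \cite{asymp}, showed that
the cotangent bundle of the variety of generic horospheres is a symplectic rational Galois covering of
$T^*X$. Its group is Knop's little Weyl group $W_X$ \cite{weylgr}. In a flag variety the generic
horospheres are open, so in general smaller ones are needed. These were introduced by
D.A.~Timashev \cite{tim}, whose argument requires a certain Levi subgroup to be standard
(see Remark~\ref{standard}). The general case is due to V.S.~Zhgoon \cite{zh}; see also
\cite{zh2} and, for part of the argument, \cite[\S2.4]{tz}. For every $X$ he defined a variety
$\Hor$ of horospheres and proved that the incidence correspondence induces a $G$-equivariant
symplectic rational Galois covering
$$T^*\Hor\dashrightarrow T^*X$$
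with group $W_X$. We give a short proof of this theorem, for the same horospheres and the same map
(Theorem~\ref{main}).

The covering comes from two morphisms $T^*X\leftarrow HT^*X\to T^*\Hor$, where $HT^*X$ is the
disjoint union of the conormal bundles of the horospheres. The proof in \cite[\S\S5--7]{zh} first
shows that the left morphism is dominant, using the horospherical contraction of $X$ or induced
nilpotent orbits. A transversality argument then shows that the right morphism is birational.
Finally the Galois group is found through the irreducibility of fibers of moment maps, Richardson
orbits and a birational model of the normalized moment map.

We need none of these tools. We start with the right morphism and invert it over an explicit open
set, by solving a system of equations that is triangular for a suitable grading of $\fg$. The resulting
map to $T^*X$ is symplectic, hence \'etale, hence dominant. The Jordan decomposition shows that the
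points of a fiber are separated by their images in a subspace $\fa$ of a Cartan subalgebra, and
elementary Galois theory finishes the proof. Apart from textbook facts, the only input is Knop's local
structure theorem, which is also the starting point of \cite{zh}.

Several ingredients are borrowed. The family of horospheres and Lemma~\ref{orbits} come from
\cite[\S5]{zh}, where the use of Bia\l ynicki-Birula cells is attributed to Knop \cite{harish}.
Lemma~\ref{disjoint} sharpens an observation on the big cell in \cite[\S7]{zh}. The two morphisms and
Lemma~\ref{forms} are Vinberg's \cite[\S4]{vin}. That one of them is dominant exactly when the other is
appears in \cite[Lemma~1]{tim}, where it is used in the opposite direction. Our grading merges the
two one-parameter subgroups by which leading terms are compared in \cite[\S6]{zh}, and we use it as in
the proofs of Kostant's cross-section theorem \cite{kos}, \cite[Lemma~2.1]{gg}.

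Section~1 states the local structure theorem. Section~2 reproves the other principal result of
\cite{zh}, the refined local structure theorem, and is not used later. Section~3 describes the
horospheres, and Section~4 inverts the morphism $HT^*X\to T^*\Hor$. In Section~5 we prove the
covering theorem and recover Knop's description of the image of the moment map.

\vspace{2ex}
{\bf Notation and conventions.}
\vspace{1ex}

The ground field $\kk$ is algebraically closed of characteristic zero. Thus a bijective morphism
between smooth irreducible varieties is an isomorphism. A dominant rational map is a \emph{rational
Galois covering} if the extension of function fields is finite and Galois.

Fix a Borel subgroup $B=TU$ with maximal torus $T$ and unipotent radical $U$, and let $W$ be the
Weyl group. For a parabolic subgroup $R\supset T$ we write $R_u$ for its unipotent radical and $R^-$
for the opposite parabolic. A unipotent subgroup normalized by $T$ is, as a variety, the product of
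its root subgroups in any order \cite[14.4]{bor}. Points of the homogeneous bundle $G*_RS$ with fiber
$S$ are written $[g*s]$.

Lie algebras are written in Gothic type, and $G$ acts on $\fg$ by the adjoint action. The trace form
$(\,,)$ of a faithful representation identifies $\fg^*$ with $\fg$. On the cotangent bundle of any
smooth $G$-variety we have the equivariant moment map $\mu$ with values in $\fg$:
$$(\mu(\alpha),\eta)=\langle\alpha,\eta x\rangle\qquad(\alpha\text{ a covector at }x,\ \eta\in\fg).$$
By $T^*X$ we mean the cotangent bundle of the smooth locus of $X$. All references to \cite{zh}
and \cite{tim}, and all comparisons with their proofs, concern the arXiv texts.

\section{Local structure theorem}

A \emph{$B$-divisor} will mean an effective $B$-stable Cartier divisor $D$ with a $G$-linearization of
$\mathcal O(D)$. Its stabilizer $P[D]\supset B$ is also the stabilizer of the line spanned by the
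canonical section $\sigma_D$. Let $L[D]\supset T$ be the Levi subgroup of $P[D]$.

\begin{theorem}[{\cite[Thm.~2.3, Prop.~2.4]{asymp}}]\label{lst}
{\rm(i)} For every $B$-divisor $D$ there is a closed $L[D]$-stable subvariety $Z_D\subset X\setminus D$
such that the action map $P[D]_u\times Z_D\to X\setminus D$ is an isomorphism.

{\rm(ii)} Let $X$ be smooth. Among the groups $P[D]$ there is a smallest one, $P(X)$. If
$P[D]=P(X)$, then the commutator subgroup of $L[D]$ acts trivially on $Z_D$.
\end{theorem}

Apply (ii) to the smooth locus of $X$ and write $P=P(X)=P_u\rtimes L$ with $L\supset T$. Let
$L_0\supset[L,L]$ be the kernel of the action of $L$ on $Z_D$. The torus $A=L/L_0$ acts
effectively, so $Z_D$ has a smooth $A$-stable dense open subset $Z\cong A\times C$, with trivial
action on $C$. We get an open $P$-stable subset
$$X^\circ=P_uZ\cong P_u\times Z.$$

Let $\fa$ be the orthogonal complement of $\fl_0$ in $\fl$. It is central in $\fl$ and is identified
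with the Lie algebra of $A$. Its centralizer $M=Z_G(\fa)$ is a connected reductive group containing
$L$, and
$$\fa^{reg}=\{\xi\in\fa\mid Z_G(\xi)=M\}$$
is the complement in $\fa$ of finitely many hyperplanes.

\begin{lemma}\label{jordan}
Let $R$ be a parabolic subgroup with Levi subgroup $L$, and let $\xi\in\fa$. Every element of
$\xi+\fr_u$ is $R_u$-conjugate to an element of $\xi+\fr_u$ with semisimple part $\xi$.
\end{lemma}

\begin{proof}
The Jordan decomposition takes place in the Lie algebra of the solvable group $TR_u$, where every
semisimple element is $R_u$-conjugate into $\ft$ \cite[10.6, 11.8]{bor}. Neither taking the semisimple
part nor conjugating by $R_u$ changes the class modulo $\fr_u$.
\end{proof}

\begin{remark}\label{standard}
The argument of \cite{tim} uses that $BM$ is a subgroup. This can fail. If $G=SL_3$, $\theta$ is the
highest root and $X=G/\theta^\vee(\kk^\times)B^-_u$, then $\fa=\ker\theta$ and the roots of $M$ are
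$\pm\theta$.
\end{remark}

\section{Refined local structure theorem}

Let $Q\supset P$ be a parabolic subgroup whose Levi subgroup $K\supset L$ satisfies
$$T':=T\cap[K,K]\subset L_0 .$$
The following two statements are Theorems 2.4 and 4.1 of \cite{zh}.

For a $B$-divisor $D$, the span $V$ of $K\sigma_D$ is a simple $K$-module on which $Q_u$ acts
trivially. It defines a $Q$-equivariant morphism
$$\pi_D:X\setminus\bigcap_{k\in K}kD\longrightarrow\PP(V^*).$$
Let $o\in\PP(V^*)$ be the lowest weight line.

\begin{theorem}\label{flag}
The image of $\pi_D$ is the closed orbit $Ko\cong K/(K\cap P[D]^-)$.
\end{theorem}

\begin{proof}
For $z\in Z\setminus D$ the line $\pi_D(z)$ is fixed by $T'$ and by the center of $K$, hence by $T$.
It does not annihilate the highest weight vector $\sigma_D$, so it equals $o$. Thus $\pi_D$ maps the
dense set $P_u(Z\setminus D)$, and therefore its whole domain, into the closed set $Qo=Ko$. The image
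is $K$-stable, so it is all of $Ko$.
\end{proof}

\begin{theorem}
Let $D,E$ be $B$-divisors with $P[E]=Q$ and $P[D]\cap Q=P$. Put
$$X_1=X\setminus\Bigl(E\cup\bigcap_{k\in K}kD\Bigr),\qquad Z_1=Z_E\cap X_1,\qquad
Z_0=Z_1\cap\pi_D^{-1}(o).$$
Then $X_1\cong Q*_KZ_1$ and $Z_1\cong K/(K\cap P^-)\times Z_0$, where $K$ acts on $Z_0$ through
$K/[K,K]L_0\cong A$.
\end{theorem}

\begin{proof}
The first isomorphism is Theorem~\ref{lst}(i) for $E$, restricted to the $Q$-stable open set $X_1$.
Theorem~\ref{flag} gives $Z_1\cong K*_{K\cap P^-}Z_0$. The subset of $Ko$ where $\sigma_D\ne0$ is the
open cell $(K\cap P_u)o$. Hence
$$X\setminus(D\cup E)\cong Q_u\times(K\cap P_u)\times Z_0\cong P_u\times Z_0 .$$
The group $L_0$ preserves $Z_0$ and each $P_u$-orbit in $X^\circ$. So it acts trivially on the dense
subset $Z_0\cap X^\circ$, hence on $Z_0$. The kernel of the action of $K\cap P^-$ on $Z_0$ is thus a
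normal subgroup containing $T'$. No root of $K$ is trivial on $T'$, so this kernel contains
$K\cap P_u^-$. Therefore $K\cap P^-$ acts on $Z_0$ through $A$. As $L\cap[K,K]=[L,L]T'\subset L_0$, we
have $A\cong K/[K,K]L_0$. So the action extends to $K$, and the homogeneous bundle is a product.
\end{proof}

\section{A family of nongeneric horospheres}

Choose any one-parameter subgroup $\lambda$ of $Z(L)\cap L_0$ with negative weights on
$\fm\cap\fp_u$. One example is $\lambda=-\sum\gamma^\vee$, the sum being over the roots $\gamma$ of
$\fm\cap\fp_u$. Indeed, this is the usual one-parameter subgroup defining the parabolic $M\cap P^-$ of
$M$, and it lies in $L_0$ because the coroots of $M$ are orthogonal to $\fa$.

Choose also a one-parameter subgroup $\lambda_0$ of $Z(L)$ with positive weights on $\fp_u$. Put
$$\nu=n\lambda+\lambda_0,$$
with $n$ so large that $\nu$ and $\lambda$ have the same sign on every root where $\lambda\neq0$. The
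weights of $\nu$ give a grading $\fg=\bigoplus_k\fg_k$ with $\fg_0=\fl$. Let $\bP=\bP_u\rtimes L$ be the
parabolic subgroup with Lie algebra $\bigoplus_{k\ge0}\fg_k$, and put
$$\bS=\bP_uL_0,\qquad \bU=\bP_u(U\cap L),\qquad H=P_u\cap\bP_u,\qquad H'=P_u\cap\bP{}^-_u .$$
Then $\bU$ is a maximal unipotent subgroup of $G$, and $H\subset\bU\subset\bS$. The groups $\bP$, $\bS$,
$\bU$ are those of \cite[\S5]{zh}. By the choice of $\lambda$,
\begin{equation}\label{roots}
M\cap\bP=M\cap P^-,\qquad M\cap P_u\subset H',\qquad \fm\cap\fh=0 .
\end{equation}
Put $Y=HZ\cong H\times Z$. Since $P_u\cong H'\times H$, we have $X^\circ\cong H'\times Y$.

\begin{lemma}\label{orbits}
For $z\in Z$ we have $\bS z=\bU z=Hz$.
\end{lemma}

\begin{proof}
Let $G^+=\{q\in G\mid\lim_{t\to0}\lambda(t)q\lambda(t)^{-1}=e\}$. Comparing roots gives $\bP_u=HG^+$.
As $L_0$ fixes $z$, it suffices to show that $qz\in Hz$ for $q\in G^+$. We have $\lambda(t)qz\to z$ as
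$t\to0$, and $X^\circ$ is open and $\lambda$-stable. So $qz=pz'$ with $p\in P_u$ and $z'\in Z$. In
$P_u\times Z$ the same limit reads $(\lambda(t)p\lambda(t)^{-1},z')\to(e,z)$. Hence $z'=z$ and
$p\in P_u\cap G^+\subset H$.
\end{proof}

Thus $Y$ is $\bP$-stable, and the fibers $Hz$ of the projection $Y\to Z$ are horospheres. This projection
is $\bP$-equivariant if $\bP$ acts on $Z$ through $\bP/\bS=A$. Using this action we define
$$\Hor=G*_{\bP}Z\cong G/\bS\times C,$$
and we identify $z\in Z$ with $[e*z]$. We have $\dim\Hor=\dim P_u+\dim Z=\dim X$. The point $[g*z]$
stands for the horosphere $gHz$. Corollary~\ref{param} will show that different points give
different horospheres.

\begin{lemma}\label{disjoint}
If $m\in M$ and $mY\cap Y\neq\emptyset$, then $m\in\bP$.
\end{lemma}

\begin{proof}
Define a morphism $\pi:X^\circ\to G/\bP$ by $\pi(uy)=u\bP$ for $u\in H'$, $y\in Y$. Fix $y\in Y$.
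By \eqref{roots} and the $\bP$-stability of $Y$, the equality
$$\pi(my)=m\bP$$
holds for all $m$ in the big cell $(M\cap P_u)(M\cap P^-)$, which is dense in $M$. So it holds on the
whole open set $\{m\in M\mid my\in X^\circ\}$. If $my\in Y$, it says that $m\in\bP$.
\end{proof}

\section{Horospherical cotangent bundle}

The incidence variety $\UU=G*_{\bP}Y$ has a map $p_X:[g*y]\mapsto gy$ to the smooth locus of $X$, and a
smooth map $p_{\Hor}$ to $\Hor$ induced by $Y\to Z$. Put
$$\N=\{\alpha\in T^*_yX\mid y\in Y,\ \langle\alpha,\fh y\rangle=0\},\qquad HT^*X=G*_{\bP}\N .$$
So $\N$ is the conormal bundle of the foliation of $Y$ by horospheres, and $HT^*X$ is a vector bundle
over $\UU$; in particular it is smooth and irreducible.

A point of $HT^*X$ is a point $u\in\UU$ together with a covector $\alpha$ at $p_X(u)$ such that
$p_X^*\alpha\in T^*_u\UU$ vanishes along the fiber of $p_{\Hor}$. Therefore
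\begin{equation}\label{pullback}
p_X^*\alpha=p_{\Hor}^*\beta
\end{equation}
for a unique covector $\beta$ at $p_{\Hor}(u)$. Sending $(u,\alpha)$ to $\alpha$ and to $\beta$, we get a
commutative diagram of $G$-equivariant morphisms:
$$
\xymatrix{T^*X\ar[d]&HT^*X\ar[l]_{\hp_X}\ar[d]\ar[r]^{\hp_{\Hor}}&T^*\Hor\ar[d]\\
X&\UU\ar[l]_{p_X}\ar[r]^{p_{\Hor}}&\Hor}
$$

\begin{lemma}\label{forms}
The canonical $1$-forms of $T^*X$ and $T^*\Hor$ have the same pullback to $HT^*X$, and
$\mu\circ\hp_X=\mu\circ\hp_{\Hor}$.
\end{lemma}

\begin{proof}
Take a tangent vector to $HT^*X$ at $(u,\alpha)$ with image $\dot u\in T_u\UU$. The values of the two
pullbacks on it are the two sides of \eqref{pullback}, evaluated on $\dot u$. For the second claim,
evaluate \eqref{pullback} on the vectors $\eta u$ with $\eta\in\fg$.
\end{proof}

Let $z\in Z$ and $\beta\in T^*_z\Hor$. Since $\bS$ fixes the point $z$ of $\Hor$, we have
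$\mu(\beta)\in\bs^\perp=\fa\oplus\bp_u$. By Lemma~\ref{forms}, also $\mu(\N)\subset\fa\oplus\bp_u$. Write
$\kappa(\beta)$ for the $\fa$-component of $\mu(\beta)$. As $T_z\Hor/T_zZ=\fg/\bp$ is dual to $\bp_u$,
we have an isomorphism
\begin{equation}\label{coord}
T^*\Hor|_Z\cong T^*Z\times\bp_u,\qquad\beta\mapsto\bigl(\beta|_{T_zZ},\ \mu(\beta)-\kappa(\beta)\bigr).
\end{equation}
Under it, $\kappa$ becomes the projection of $T^*Z=A\times\fa\times T^*C$ to $\fa$. The map $\kappa$
is $\bP$-invariant, so it extends to a $G$-invariant morphism $\kappa:T^*\Hor\to\fa$, which is
surjective with irreducible fibers. Put
$$\Omega=\kappa^{-1}(\fa^{reg}).$$

\begin{theorem}\label{birational}
The morphism $\hp_{\Hor}$ is an isomorphism over the dense open set $\Omega$.
\end{theorem}

\begin{proof}
By equivariance it suffices to show that a covector $\beta\in\Omega$ at a point $z\in Z$ has exactly one
preimage. Put $\zeta=\beta|_{T_zZ}$ and $\xi=\kappa(\beta)\in\fa^{reg}$.

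{\bf Step 1.} A point of $HT^*X$ lying over $z\in\Hor$ is uniquely of the form $h\alpha$, with $h\in H$
and $\alpha\in\N_z=\N\cap T_z^*X$. Its image $h\,\hp_{\Hor}(\alpha)$ has moment $h\mu(\alpha)$. The
restriction of this image to $T_zZ$ is $\alpha|_{T_zZ}$, by \eqref{pullback} and because $H$ fixes
$Z\subset\Hor$ pointwise. In view of \eqref{coord}, we must show that exactly one pair $(h,\alpha)$
satisfies
\begin{equation}\label{system}
\alpha|_{T_zZ}=\zeta,\qquad h\mu(\alpha)=\mu(\beta).
\end{equation}

{\bf Step 2.} We have $\bp_u=\fv\oplus\fh$, where $\fv=\bp_u\cap\fp_u^-$. Since
$T_zX=T_zZ\oplus\fp_uz$, a covector $\alpha\in T_z^*X$ is freely determined by $\alpha|_{T_zZ}$ and by the
$\fp_u^-$-component $v$ of $\mu(\alpha)$. It lies in $\N_z$ if and only if $v\perp\fh$, that is,
$v\in\fv$. The resulting linear isomorphism $\N_z\cong T_z^*Z\oplus\fv$ commutes with $\lambda$, because
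$\lambda$ fixes $Z$ pointwise. Hence the solutions $\alpha\in\N_z$ of the first equation in
\eqref{system} are parameterized by $v\in\fv$, and
$$\mu(\alpha)=\xi+v+c+\varphi(v),$$
where $c\in\fh$ is a constant and $\varphi:\fv\to\fh$ is a linear map commuting with $\lambda$.

The weights of $\lambda_0$ are negative on $\fv$ and positive on $\fh$. As $\nu=n\lambda+\lambda_0$, it
follows that \emph{$\varphi$ strictly raises the degree} in the grading of $\fg$.

{\bf Step 3.} Write $h=\exp\eta$ with $\eta\in\fh$. The second equation in \eqref{system} becomes
$$e^{\ad\eta}\bigl(\xi+v+c+\varphi(v)\bigr)=\mu(\beta).$$
Both sides lie in $\xi+\bp_u$, and $\eta$, $v$, $c$ have only components of positive degree. So the
equation amounts to the system, indexed by the degrees $k\geq1$,
$$v_k+[\eta_k,\xi]=\mu(\beta)_k-c_k+F_k(\eta_1,v_1,\dots,\eta_{k-1},v_{k-1}),$$
where $F_k$ is a polynomial map with values in $\fg_k=\fv_k\oplus\fh_k$. The operator $\ad\xi$ preserves
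$\fh_k$ and is invertible on it, because its kernel in $\fg$ is $\fm$ and $\fm\cap\fh=0$. Thus the $k$-th
equation determines $(\eta_k,v_k)$ uniquely from the earlier components, and the system has exactly one
solution.
\end{proof}

\begin{corollary}\label{param}
If $gHz=Hz'$ with $g\in G$ and $z,z'\in Z$, then $g\in\bP$. Hence the normalizer of $Hz$ is $\bS$, and
different points of $\Hor$ give different horospheres.
\end{corollary}

\begin{proof}
By Theorem~\ref{birational} and \eqref{coord}, $\mu$ maps the conormal bundle of $Hz$ onto a dense subset
of $\fa+\bp_u$. The same holds for $Hz'$. So $g$ preserves $\fa+\bp_u$, and with it the set $\bp_u$ of its
nilpotent elements. Thus $g\in\bP$. The other claims follow, since $\bP$ permutes the horospheres $Hz$
through the free action of $A$ on $Z$.
\end{proof}

\section{The little Weyl group}

The finite group $W(\fa)=N_G(\fa)/M$ acts on $\fa$. The general nonempty fibers of the finite morphism
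$\fa\to\fg/\!\!/G=\ft/W$ are $W(\fa)$-orbits. Indeed, if $\xi\in\fa$ lies in none of the proper subspaces
$\fa\cap w^{-1}\fa$ ($w\in W$), then $w\xi\in\fa$ implies $w\fa=\fa$. Hence the restrictions to $\fa$ of
the polynomials in $\kk[\fg]^G$ generate the field $F=\kk(\fa)^{W(\fa)}$.

Use $\mu$ to form the fiber product $T^*X\times_{\fg/\!\!/G}\fa$, on which $W(\fa)$ acts through the
second factor. By Lemma~\ref{jordan}, $\N$ embeds in it by $\alpha\mapsto(\alpha,\xi)$, where
$\mu(\alpha)\in\xi+\bp_u$.

\begin{definition}[{\cite{asymp}, \cite[\S7]{zh}}]
Let $\widehat{T^*X}$ be the irreducible component of the fiber product that contains $\N$ (its uniqueness
is checked below). The \emph{little Weyl group} $W_X$ is the stabilizer of $\widehat{T^*X}$ in $W(\fa)$.
\end{definition}

\begin{theorem}\label{main}
The map $f=\hp_X\circ\hp_{\Hor}^{\,-1}:T^*\Hor\dashrightarrow T^*X$ is a $G$-equivariant symplectic
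rational Galois covering with group $W_X$. It is regular and \'etale on $\Omega$. In particular $G\N$
is dense in $T^*X$, and $\hp_X:G*_{\bP}\N\to T^*X$ is also a rational Galois covering with group $W_X$.
\end{theorem}

We first check that $\kappa$ separates the points of each fiber of $f$.

\begin{proposition}\label{injective}
The morphism $(f,\kappa):\Omega\to T^*X\times\fa$ is injective.
\end{proposition}

\begin{proof}
Identify $\Omega$ with an open subset of $G*_{\bP}\N$ by Theorem~\ref{birational}. Suppose that
$[g*\alpha]$ and $[g'*\alpha']$ have the same image, so that $g\alpha=g'\alpha'$ and
$\mu(\alpha),\mu(\alpha')\in\xi+\bp_u$ for some $\xi\in\fa^{reg}$. By Lemma~\ref{jordan} we can choose the
representatives so that both $\mu(\alpha)$ and $\mu(\alpha')$ have semisimple part $\xi$. The element
$m=g'^{-1}g$ sends $\alpha$ to $\alpha'$, so it fixes $\xi$ and lies in $M$. The base points of $\alpha$
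and $\alpha'$ lie in $Y$, so $m\in\bP$ by Lemma~\ref{disjoint}. Thus $[g*\alpha]=[g'*\alpha']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{birational} and Lemma~\ref{forms}, $f:\Omega\to T^*X$ is an equivariant morphism that
preserves the symplectic forms. Its differential is therefore injective everywhere. Since
$\dim\Hor=\dim X$, the morphism $f$ is \'etale, hence dominant.

The fiber product is finite over $T^*X$. So the closure of $(f,\kappa)(\Omega)$ in it, being irreducible
and dominating $T^*X$, is a component. This closure is also the closure of $G\N$. All components are
$G$-stable, so it is the only one containing $\N$; that is, it is $\widehat{T^*X}$. By
Proposition~\ref{injective}, $\Omega\to\widehat{T^*X}$ is birational. In other words, $\kk(\Omega)$ is the
compositum of its subfields $\kk(T^*X)$ and $\kk(\fa)$.

The field $\kk(T^*X)$ contains $F$, and $\kk(\fa)/F$ is Galois with group $W(\fa)$. Hence
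$\kk(\Omega)/\kk(T^*X)$ is Galois, and restriction to $\kk(\fa)$ embeds its group in $W(\fa)$. An element
$w\in W(\fa)$ extends to an automorphism of $\kk(\widehat{T^*X})$ over $\kk(T^*X)$ exactly when
$\mathrm{id}\times w$ preserves $\widehat{T^*X}$. So the Galois group is $W_X$.
\end{proof}

The first part of the next corollary is Knop's description of the image of the moment map. The second
part is the property by which $W_X$ was originally defined in \cite[\S6]{weylgr}.

\begin{corollary}
{\rm(i)} The closure of $\mu(T^*X)$ is $G(\fa+\bp_u)=G(\fa+\fp_u^-)$.

{\rm(ii)} The algebraic closure of $F$ in $\kk(T^*X)$ is $\kk(\fa)^{W_X}$.
\end{corollary}

\begin{proof}
(i) Since $f$ is dominant and commutes with $\mu$, the set $\mu(T^*X)$ has the same closure as
$\mu(T^*\Hor)=G(\fa+\bp_u)$. Let $R$ be $\bP$ or $P^-$. The set $G(\fa+\fr_u)$ is closed because $G/R$ is
complete, and by Lemma~\ref{jordan} it is the closure of $G(\fa^{reg}+(\fm\cap\fr_u))$. By \eqref{roots},
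the last set is the same for both choices of $R$.

(ii) The fibers of $\kappa$ are irreducible, so $\kk(\fa)$ is the algebraic closure of $F$ in
$\kk(\Omega)$. Now intersect with $\kk(T^*X)=\kk(\Omega)^{W_X}$.
\end{proof}

\end{document}
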